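# Transition function for the full symmetric Toda lattice and for non-crossing orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gauss–Givental function diagonalizes the quantum Toda flow on tridiagonal matrices. We extend this result to all coadjoint orbits of the triangular group that are labelled by non-crossing partitions. These include the generic orbits, which carry the full symmetric Toda lattice. Joint eigenfunctions of a complete set of integrals are built from $\Lambda$-operators. We prove that they are orthogonal and complete, and we find the measure. For the full lattice this diagonalizes the quantum chopping integrals. Their roots are real or form complex pairs with quantized imaginary parts.

## 1. Introduction

Our starting point is Silantyev's paper [1]. There the transition function, that is, the joint eigenfunction of the open Toda chain, is built from the $\Lambda$-operators of Derkachov, Korchemsky and Manashov [2]. The result is the Gauss–Givental integral [3, 4], and a diagram calculation gives its orthogonality with respect to the Sklyanin measure. Orthogonality and completeness are established in [5, 6] by group theory, and in [7] by a development of the method of [1]. Chains with a boundary interaction were treated recently in [8].

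These results concern interactions of nearest neighbours. Tridiagonal Lax matrices fill only very small coadjoint orbits of the triangular group, and the Toda flow is Hamiltonian on every orbit. On a generic orbit it is the full symmetric Toda lattice, with $\lfloor N^2/4\rfloor$ degrees of freedom. Deift, Li, Nanda and Tomei [9] proved its integrability by means of chopping integrals, and Talalaev [10] quantized them. The classical trajectories are reduced to those of the open chain in [11]. Extending the quantum spectral theory to generic orbits is proposed as a problem in [12]. To our knowledge, neither the joint spectrum nor the eigenfunctions have been found.

We solve this problem for every orbit attached to a non-crossing partition of $\{1,\dots,N\}$, at all values of the Casimir functions. The open chain and the full lattice are the two extreme members of the family. Theorem 1 gives the joint eigenfunctions as convergent iterated integrals of the Gauss–Givental function. Theorem 2 gives their orthogonality and completeness. The spectrum has a feature that the open chain lacks: besides real roots, the generating polynomials of the additional integrals have complex roots with quantized imaginary parts.

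The tools come from the theory of automorphic forms. Our $\Lambda$-operator is a Rankin–Selberg integral [13] followed by an exchange of roots [14]. The idea that unfolding such an integral is a unitary operation is due to Sakellaridis and Venkatesh [15]. The subgroups attached to partitions go back to André [16]. We use the theorems on the open chain and the Whittaker–Plancherel theorem as inputs and do not reprove them.

Section 2 defines the model and its integrals. Section 3 constructs the eigenfunctions, and section 4 finds the measure. Section 5 identifies our integrals with the chopping integrals.

## 2. Toda lattice on a non-crossing orbit

Let $G=G_N=GL(N,\mathbb R)$ and $K=O(N)$. Let $S$ be the group of upper triangular matrices with positive diagonal, $U=U_N$ its unitriangular subgroup, and $Z$ the positive scalars. The matrix units are $e_{jk}$. For a Lie group $A$ put $\delta_A(a)=|\det \mathrm{Ad}\,a|$. Induction is always unitary: $\mathrm{Ind}_A^B\varrho$ consists of functions with
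$$f(ab)=(\delta_A/\delta_B)^{1/2}(a)\,\varrho(a)f(b).$$
Right translations and right derivatives are denoted by $T$.

Let $\mathcal P$ be a partition of $\{1,\dots,N\}$ into blocks. An *arc* is a pair $j<k$ of consecutive elements of one block. We assume that $\mathcal P$ is *non-crossing*: no two arcs satisfy $j<j'<k<k'$. The *span* of a block $\beta$ is the interval $[\min\beta,\max\beta]$, and $N_\beta$ is its number of elements. Two spans are nested or disjoint.

Fix real numbers $c_\beta$. Let $t_\beta$ be the sum of $c_{\beta'}$ over the blocks $\beta'$ in the span of $\beta$, including $\beta$ itself. We assume that $1$ and $N$ lie in one block $\alpha$, since otherwise the system splits into independent systems of this kind. The other blocks are called *inner*, and we put $t=t_\alpha$.

Define a subgroup and a character of it by
$$S_{\mathcal P}=\{h\in S:\ h_{jj}=h_{kk}\text{ and }h_{jl}=0\text{ for }j<l<k,\text{ for every arc }(j,k)\},$$
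$$\chi(h)=\prod_\beta h_\beta^{\,ic_\beta}\ \exp\Big(i\sum_{\text{arcs }(j,k)}h_{jk}/h_{jj}\Big).$$
Here $h_\beta$ is the common diagonal entry on $\beta$. The space of states $\mathcal H$ is the space of $\tau=\mathrm{Ind}_{S_{\mathcal P}}^S\chi$. The Lax matrix and the Hamiltonian are
$$L_{jk}=L_{kj}=-i\tau(e_{jk})\quad(j\le k),\qquad H=\frac12\sum_jL_{jj}^2+\sum_{j<k}L_{jk}^2 .\tag{2.1}$$
The number of degrees of freedom is $\dim S_{\mathcal P}\backslash S=\sum_\beta(N_\beta-1)$.

The representation $\tau$ quantizes the orbit of the linear form
$$\omega(x)=\sum_\beta c_\beta\, x_{\min\beta,\min\beta}+\sum_{\text{arcs}}x_{jk}.$$
Indeed, $d\chi=i\omega$ on $\mathfrak s_{\mathcal P}$. For an arc $(j,k)$ and $j<l<k$, the form $\omega([\cdot,\cdot])$ pairs the missing element $e_{jl}$ with $e_{lk}\in\mathfrak s_{\mathcal P}$. It pairs the missing diagonal matrices with the $e_{jk}$. As arcs do not cross, the other pairings between these two families vanish. So $\mathfrak s_{\mathcal P}$ is a polarization, and the orbit of $\omega$ under $S_{\mathcal P}\cap U$ is open in $\omega+\mathfrak s_{\mathcal P}^\perp$. Orbits of unipotent groups are closed, so this orbit is the whole affine space. This is Pukanszky's condition, and therefore $\tau$ is irreducible [17].

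There are three basic examples.

* If $\mathcal P$ has one block, then $S_{\mathcal P}=ZU$. In the coordinates $a=\mathrm{diag}(e^{x_j/2})$ we get $H=\frac12\sum p_j^2+\sum e^{x_j-x_{j+1}}$ with $p_j=-2i\partial_{x_j}$. This is the chain of [1] with $\hbar=2$ and total momentum $t$. Other values of $\hbar$ follow by rescaling $L$.
* If all inner blocks are single points, we get orbits of dimension $2(N-1)$, of the kind studied in [18].
* If the blocks are $\{1,N\},\{2,N-1\},\dots$, we get the generic orbits of [9], up to conjugation by diagonal sign matrices.

To define the integrals, put $\Pi=\mathrm{Ind}_{S_{\mathcal P}}^G\chi$. Let $\mathcal D\subset\Pi$ consist of the smooth functions with compact support modulo $S_{\mathcal P}$. Since $G=SK$, the map $f\mapsto\delta_S^{-1/2}f|_S$ identifies the space $\Pi^K$ of $K$-invariant vectors with $\mathcal H$. We use the Capelli determinant of $\mathfrak{gl}_m$,
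$$C_m(u)=\sum_{\varsigma\in\mathfrak S_m}\mathrm{sgn}\,\varsigma\prod_{n=1}^m\big[(u+i\rho_n)\delta_{\varsigma(n),n}+ie_{\varsigma(n),n}\big],\qquad \rho_n=\frac{m+1}2-n,$$
with the factors in order of increasing $n$. Its coefficients are central, and $C_m(u)$ equals $\prod(u-u_j)$ on a representation with infinitesimal character $(iu_1,\dots,iu_m)$ [19]. The coefficients are Hermitian, since they are real on all unitary principal series.

Let $G_\beta\cong G_{N_\beta}$ be the general linear group of the span of $\beta$. No arc enters or leaves this span. Hence, in $S_{\mathcal P}$, each row above the span is either free or zero along the whole span, and each column to its right is free along the span. It follows that $G_\beta S_{\mathcal P}=G_\beta\ltimes S^\beta$, where $S^\beta$ consists of the elements of $S_{\mathcal P}$ whose diagonal block on the span is the identity. Moreover $G_\beta$ fixes $\chi|_{S^\beta}$. The function $\delta$ of this group equals $|\det x|^{e_\beta}$ on $G_\beta$, for an integer $e_\beta$. For a smooth equivariant $f$ we set
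$$(A_\beta(u)f)(g)=T\big(C_{N_\beta}(u)\big)\Big[x\mapsto|\det x|^{-e_\beta/2}f(xg)\Big]\Big|_{x=1},\qquad x\in G_\beta.\tag{2.2}$$

Induction in stages explains this formula. Let $\Pi_\beta$ be the representation of $G_\beta$ attached to the restriction of $\mathcal P$ to the span. Then $\Pi=\mathrm{Ind}_{G_\beta S_{\mathcal P}}^G(\Pi_\beta\otimes\chi)$, and $A_\beta(u)$ acts on the values of a function by $\Pi_\beta(C_{N_\beta}(u))$. So $A_\beta(u)$ is a differential operator that commutes with $G$, and it acts on $\mathcal H$. It begins with $u^{N_\beta}-t_\beta u^{N_\beta-1}$. The number of remaining coefficients, over all $\beta$, equals the number of degrees of freedom.

The Hamiltonian belongs to this family. Write $A_\alpha(u)=u^N-E_1u^{N-1}+E_2u^{N-2}-\cdots$. Comparing infinitesimal characters gives $\sum e_{jk}e_{kj}=2E_2-E_1^2-\sum\rho_j^2$. On $K$-invariant functions the left side acts as
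$$\sum e_{jj}^2+2\sum_{j<k}e_{jk}^2-2\sum\rho_je_{jj}.$$
Passing to $\mathcal H$ replaces $e_{jj}$ by $\tau(e_{jj})+\rho_j$. Hence $H=\frac12E_1^2-E_2$.

**Lemma 1.** *Every real polynomial in the coefficients of one $A_\beta(u)$ is essentially self-adjoint on $\mathcal D$ and on $\mathcal D^K$.*

**Proof.** A Hermitian central element is essentially self-adjoint on any dense invariant space of smooth vectors of a unitary representation [20]. This applies to the space $\mathcal D_\beta\subset\Pi_\beta$. Cover $G_\beta S_{\mathcal P}\backslash G$, up to a null set, by disjoint open sets $O$ with smooth sections. Over each $O$ our operator acts on the second factor of $L^2(O)\otimes\Pi_\beta$. The sum of the spaces $C_c^\infty(O)\otimes\mathcal D_\beta$ is a core for it and lies in $\mathcal D$. Averaging over $K$ gives the second claim. ∎

## 3. Eigenfunctions of the lattice

We first state the known results that we use. Put $\theta(n)=\exp(i\sum n_{j,j+1})$ on $U_m$. Let $P_m\subset G_m$ be the subgroup with last row $(0,\dots,0,1)$.

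Every irreducible tempered representation $\pi$ of $G_m$ is parabolically induced from representations of two kinds, which are unique up to order:

* characters $\mathrm{sgn}^\varepsilon|x|^{i\nu}$ of $G_1$, with $\varepsilon\in\{0,1\}$ and $\nu\in\mathbb R$;
* discrete series of $G_2$ of lowest weight $\kappa+1$, twisted by $|\det|^{i\nu}$, with $\kappa=1,2,\dots$ and $\nu\in\mathbb R$.

All such induced representations are irreducible and tempered [21]. The first kind contributes a root $\nu$ to $\pi(C_m(u))$. The second contributes the pair $\nu\pm i\kappa/2$. Let $\mathrm{Temp}_m(t)$ be the set of $\pi$ whose roots $u_j$ sum to $t$, and put $\mathcal W_t=\mathrm{Ind}_{ZU_m}^{G_m}(z^{it}\theta)$.

**(W1)** Each $\pi$ has a Whittaker model $v\mapsto W_v$ on its smooth vectors, with $W_v(ng)=\theta(n)W_v(g)$. It can be normalized so that $v\mapsto W_v|_{P_m}$ extends to a unitary map onto $\mathrm{Ind}_{U_m}^{P_m}\theta$ [22]. We fix the phases measurably, for instance by Jacquet's integral.

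**(W2)** There are an exponent $d$ and a Sobolev norm $\|\cdot\|_*$, depending on $\pi$, such that
$$|W_v(ak)|\le\|v\|_*\,\delta_S(a)^{1/2}(1+\|\log a\|)^d$$
for positive diagonal $a$ and orthogonal $k$ [6, §15.2], [23, §2.14].

**(W3)** For smooth $W\in\mathcal W_t$ with compact support modulo $ZU_m$, define $\widehat W(\pi)\in\pi$ by $\langle\widehat W(\pi),v\rangle=\int W\overline{W_v}$. This extends to a unitary $G_m$-map of $\mathcal W_t$ onto $\int^\oplus_{\mathrm{Temp}_m(t)}\pi\,d\pi$, where $d\pi$ is Harish-Chandra's Plancherel measure [6], [23, §§2.13–2.14]. For fixed $\varepsilon$'s and $\kappa$'s, it is Lebesgue measure in the $\nu$'s on the hyperplane $\sum u_j=t$, with density
$$\mathrm{const}\cdot\prod_{j<k}|u_j-u_k|\prod_{\substack{j<k\\u_j,u_k\in\mathbb R}}\Big(\tanh\frac{\pi|u_j-u_k|}2\Big)^{(-1)^{\varepsilon_j+\varepsilon_k}}.\tag{3.1}$$
The constant is positive and depends only on $m$ and the number of complex pairs.

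**(W4)** Let $\psi_\gamma$ be the Gauss–Givental function. It is defined by $\psi_{\gamma_1}(x_1)=e^{i\gamma_1x_1/2}$ and
$$\psi_{\gamma_1,\dots,\gamma_N}(x)=\int_{\mathbb R^{N-1}}\exp\Big\{\frac{i\gamma_N}2\Big(\sum x_j-\sum y_j\Big)-\frac12\sum_{j<N}\big(e^{x_j-y_j}+e^{y_j-x_{j+1}}\big)\Big\}\,\psi_{\gamma_1,\dots,\gamma_{N-1}}(y)\,dy.$$
It is symmetric in $\gamma\in\mathbb R^N$ [1]. Put $W_\gamma(nak)=\theta(n)\delta_S(a)^{1/2}\psi_\gamma(x)$ for $a=\mathrm{diag}(e^{x_j/2})$. This is a Whittaker function of the principal series with roots $\gamma$ and all $\varepsilon_j=0$ [4]. The map $W\mapsto\int W\overline{W_\gamma}$ is unitary from $\mathcal W_t^K$ onto the symmetric functions on the hyperplane $\sum\gamma_j=t$, with the Sklyanin measure [7]
$$\mu(\gamma)\,d\gamma=\mathrm{const}\cdot\prod_{j<k}\Big|\Gamma\Big(\frac{\gamma_j-\gamma_k}{2i}\Big)\Big|^{-2}d\gamma.\tag{3.2}$$

Let $\mathcal T_d$ be the Fréchet space of smooth functions on $G$ with the equivariance of $\mathcal W_t$, all of whose right derivatives are $O\big(\delta_S(a)^{1/2}(1+\|\log a\|)^d\big)$ at $ak$. Here $a$ is normalized by $a_N=1$. By (W2), the Whittaker functions of each $\pi\in\mathrm{Temp}_N(t)$ lie in some $\mathcal T_d$.

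We now define the $\Lambda$-operator. Write $\alpha=\{b_1<\dots<b_r\}$, let $I$ be its complement, and assume $m=N-r\ge1$. Let $\beta_1,\dots,\beta_p$ be the inner blocks with maximal spans, listed from left to right. Their spans partition $I$. Put
$$M=G_{\beta_1}\times\dots\times G_{\beta_p},\qquad R=MS_{\mathcal P}.$$
As in section 2, $R$ is the semidirect product of $M$ and a subgroup of $S_{\mathcal P}$ on which $M$ fixes $\chi$. Choose $\pi_j\in\mathrm{Temp}_{N_{\beta_j}}(t_{\beta_j})$ and put $\eta=\pi_1\otimes\dots\otimes\pi_p$. Extending $\eta$ by $\chi$ gives a representation $\eta_\chi$ of $R$.

Let $w$ be the permutation matrix that moves $I$, in order, to the first $m$ places and moves $b_s$ to the place $m+s$. We label the first $m$ places by the elements $l\in I$, and we embed each $G_n$ in $G$ as the upper left corner. Let $Q\subset G_m$ be the block upper triangular group with Levi factor $wMw^{-1}$. Then $\sigma=\mathrm{Ind}_Q^{G_m}\eta$ is irreducible and tempered.

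For $W\in\mathcal T_d$ define a vector $W^\flat(g)$ of $\sigma$ by
$$\langle W^\flat(g),v\rangle=\int_{U_m\backslash G_m}W(xg)\,\overline{W_v(x)}\,|\det x|^{(1-r)/2}\,dx,\qquad v\in\sigma^\infty.\tag{3.3}$$
Vectors of $\sigma$ are functions on $G_m$ with values in $\eta$, so we may put $F_1(g)=W^\flat(g)(1)$. For $s=2,\dots,r$ put
$$F_s(g)=\int_{X_s}F_{s-1}(xg)\,dx,\qquad X_s=\Big\{1+\sum_{l\in I,\ l>b_s}x_l\,e_{m+s-1,l}\Big\}.\tag{3.4}$$
The $\Lambda$-operator is
$$(\Lambda(\eta)W)(g)=F_r(wg).$$

Now attach a representation $\pi_\beta\in\mathrm{Temp}_{N_\beta}(t_\beta)$ to every inner block. We define a scalar function $\Psi[W]$ by recursion on $N$. If there are no inner blocks, $\Psi[W]=W$. Otherwise take $\pi_j=\pi_{\beta_j}$ and put
$$\Psi[W](g)=(\ell_1\otimes\dots\otimes\ell_p)\big((\Lambda(\eta)W)(g)\big),\qquad \ell_j(v)=\Psi_j[W_v](1).\tag{3.5}$$
Here $\Psi_j$ is the same construction on the span of $\beta_j$, and $v\in\pi_j^\infty$. The **transition function** is
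$$\Psi_\lambda=\Psi[W_\gamma],\qquad\lambda=\big(\gamma,(\pi_\beta)\big),\qquad\sum\gamma_j=t.$$
Let $u^\beta_j$ be the roots of $\pi_\beta$, and put $u_j^\alpha=\gamma_j$.

**Theorem 1.** *For every $\lambda$, each integral in the definition of $\Psi_\lambda$ converges absolutely. The function $\Psi_\lambda$ is smooth and right $K$-invariant, has the left equivariance of $\Pi$, and is symmetric in $\gamma$. For every block $\beta$,*
$$A_\beta(u)\Psi_\lambda=\prod_{j=1}^{N_\beta}(u-u_j^\beta)\,\Psi_\lambda.\tag{3.6}$$
*In particular $H\Psi_\lambda=\frac12\sum\gamma_j^2\,\Psi_\lambda$.*

The proof uses three lemmas. The first is a standard case of Mackey's theory. Throughout, invariant measures are normalized so that Fourier transforms are unitary. These normalizations do not depend on the representations.

**Lemma 2.** *Let a Lie group $B$ act linearly on a real vector space $V$ and preserve a subspace $V_0$. Let $\xi\in V^*$ have a $B$-invariant restriction to $V_0$. Suppose that the orbit of $\xi$ has full measure in $\Omega=\xi+V_0^\perp$, and let $B_\xi$ be the stabilizer. Then, for any unitary representation $\varrho$ of $B$, the Fourier transform*
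$$F'(g)=\int_{V/V_0}F(vg)e^{-i\xi(v)}dv$$
*is a unitary equivalence of $\mathrm{Ind}_{B\ltimes V_0}^{B\ltimes V}(\varrho e^{i\xi})$ with $\mathrm{Ind}_{B_\xi\ltimes V}^{B\ltimes V}(\varrho e^{i\xi})$. Let $J(b)$ be the absolute determinant of $b$ on $V/V_0$. The inverse is*
$$F(g)=\int_{B_\xi\backslash B}J(b)^{1/2}\varrho(b)^{-1}F'(bg)\,db\tag{3.7}$$
*whenever this integral converges absolutely.*

**Proof.** The function $F$ is determined by its restriction to $V$. The Fourier transform $\widehat F$ of this restriction is an arbitrary square integrable function on $\Omega$ with values in $\varrho$. The substitution $v\mapsto bvb^{-1}$ gives
$$F'(b)=J(b)^{1/2}\varrho(b)\widehat F(\xi\circ b).$$
Since $J(b)$ is also the Jacobian of $b$ on $\Omega$, this is an arbitrary element of the second induced space, and it has the same norm as $F$. The map commutes with right translations. Formula (3.7) is Fourier inversion. ∎

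To apply the lemma, note that $R'=wRw^{-1}$ consists of the matrices
$$z\begin{pmatrix}q&y\\x&n\end{pmatrix},\qquad z>0,\quad q\in Q,\quad n\in U_r,$$
with $y_{lj}=0$ for $l>b_j$ and $x_{jl}=0$ for $l<b_{j+1}$. We put $b_{r+1}=\infty$. Such a matrix acts in $\eta_\chi$ by $z^{it}\eta(q)\theta(n)$.

Let $V_j\subset U$ be the abelian group that fills column $m+j$ above the diagonal. Put
$$R_s=Z\,(R'\cap P_{m+s})\,V_{s+1}\cdots V_r,\qquad s=1,\dots,r.$$
The group $P_{m+s}$ normalizes $V_{s+1}\cdots V_r$ and fixes $\theta$ on it. So the same expression $z^{it}\eta(q)\theta(n)$ is a representation of $R_s$. Let $\mathcal E_s$ be the induced representation of $G$. Note that $R_r=R'$ and $R_1=ZQV_2\cdots V_r$.

**Lemma 3.** *There are unitary equivalences $\mathcal W_t\to\mathcal E_1\to\dots\to\mathcal E_r$ of representations of $G$. The first sends a smooth compactly supported $W$ to $F_1$. The others are given by (3.4) whenever that integral converges absolutely.*

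**Proof.** For $s\ge2$ take
$$V=V_s,\qquad V_0=V_s\cap R',\qquad B=R'\cap G_{m+s-1},$$
and let $\xi$ be the last coordinate of $V$. Then $R'\cap P_{m+s}=B\ltimes V_0$. The coordinates missing from $V_0$ are those with $l\in I$ and $l>b_s$. These are exactly the free entries in the last row of $B$. Hence $X_s\subset B$ acts simply transitively on $\Omega$, and $B_\xi=R'\cap P_{m+s-1}$.

We apply Lemma 2, carry along the character of $ZV_{s+1}\cdots V_r$, and induce to $G$. This gives $\mathcal E_s\cong\mathcal E_{s-1}$. The representation and all Jacobians are trivial on $X_s$, so (3.7) becomes (3.4).

By induction in stages, $\mathcal E_1$ is induced from the representation $z^{it}\sigma\theta$ of $ZG_mV_2\cdots V_r$. An element of it is a $\sigma$-valued function $F^\flat$, with $F_1(g)=F^\flat(g)(1)$. Apply Lemma 2 with $V=V_1$, $V_0=0$, $B=G_m$ and $\xi$ the last coordinate. The orbit is $V^*\setminus\{0\}$, and the stabilizer is $P_m$. So $\mathcal E_1$ is induced from $z^{it}(\sigma|_{P_m})\theta$ on $ZP_mV_1\cdots V_r$. By (W1), $\sigma|_{P_m}=\mathrm{Ind}_{U_m}^{P_m}\theta$. Since $U_mV_1\cdots V_r=U$, we obtain $\mathcal E_1\cong\mathcal W_t$.

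It remains to compute this map. A function $W$ corresponds to the $\sigma$-valued function $F_0$ such that $F_0(g)$ is represented, under (W1), by
$$y\mapsto|\det y|^{-(r+1)/2}W(yg),\qquad y\in P_m.$$
The function $\delta$ of $ZP_{m+1}V_2\cdots V_r$ equals $|\det b|^r$ on $G_m$, and $J(b)=|\det b|$. So (3.7) reads
$$F^\flat(g)=\int_{P_m\backslash G_m}|\det b|^{(1-r)/2}\sigma(b)^{-1}F_0(bg)\,db.$$
For compactly supported $W$ the integrand has compact support. Pair with $v$, compute $\langle F_0(bg),\sigma(b)v\rangle$ by (W1), and use
$$\int_{U_m\backslash G_m}\varphi=\int_{P_m\backslash G_m}\int_{U_m\backslash P_m}\varphi(yb)\,|\det y|^{-1}dy\,db,$$
where $dy$ is right invariant. The result is (3.3). ∎

**Lemma 4.** *The integrals (3.3) and (3.4) converge absolutely for $W\in\mathcal T_d$. The map $W\mapsto F_s(1)$ is continuous from $\mathcal T_d$ to $\eta^\infty$. The function $F_s$ is smooth and has the equivariance of $\mathcal E_s$. If $W$ has compact support, $F_s$ is its image in $\mathcal E_s$.*

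**Proof.** At the point $ak$, differentiation along $\mathrm{Ad}(k^{-1})e_{j,j+1}$ multiplies $W$ by $ia_j/a_{j+1}$. So the bound defining $\mathcal T_d$ can be improved by any negative power of $\prod(1+a_j/a_{j+1})$.

For $x=ak\in G_m$ the measure in (3.3) is $\delta_{S\cap G_m}(a)^{-1}da\,dk$, and $\delta_S(a)=\delta_{S\cap G_m}(a)(\det a)^r$. By (W2), the integral (3.3) at $g=1$ is bounded by a seminorm of $W$, times $\|v\|_*$, times
$$\int(\det a)^{1/2}(1+\|\log a\|)^{d'}\prod_{j=1}^m(1+a_j/a_{j+1})^{-n}\,da,\qquad a_{m+1}=1.$$
This is finite for large $n$, because $\det a=\prod_j(a_j/a_{j+1})^j$. Thus $W^\flat(1)$ lies in the dual of a fixed Sobolev space of $\sigma$.

Replacing $W$ by $T(x)W$, with $x\in G_m$, replaces $W^\flat(1)$ by $|\det x|^{(r-1)/2}\sigma(x)W^\flat(1)$. Hence all derivatives of $W^\flat(1)$ lie in the same dual space. So it is a smooth vector that depends continuously on $W$. Evaluation at $1$ is continuous from $\sigma^\infty$ to $\eta^\infty$. This proves convergence and continuity for $s=1$.

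Next put $\zeta_n(g)=\zeta(n^{-1}\log a)$ for $g\in ZUaK$ with $a_N=1$. Here $\zeta$ is a real test function equal to $1$ near $0$. All right derivatives of $\log a$ of positive order are bounded. Therefore
$$\zeta_nW\to W\quad\text{in }\mathcal T_{d+1}.\tag{3.8}$$
For compactly supported $W$ the equivariance of $F_1$ follows from Lemma 3. By (3.8) it holds in general.

Suppose the lemma holds for $s-1$. Translation by $x$ increases each seminorm of $\mathcal T_d$ at most polynomially. So, for any fixed seminorm on $\eta^\infty$, the function $F_{s-1}$ has polynomial growth on $X_s$, of a degree independent of $W$. For $x\in X_s$ and $v\in V_s$, equivariance gives
$$F_{s-1}(xv)=e^{i\xi(xvx^{-1})}F_{s-1}(x).$$
Thus multiplying $F_{s-1}(x)$ by $ix_l$ amounts to replacing $W$ by $T(e_{l,m+s})W$. Iterating, we see that $F_{s-1}$ decays rapidly on $X_s$, with bounds given by seminorms of $W$. This proves convergence and continuity for $s$. Lemma 3 and (3.8) give the last assertion and the equivariance. Smoothness holds because $G$ acts smoothly on $\mathcal T_d$. ∎

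**Proof of Theorem 1.** We prove by induction on $N$ a more general statement. For any $\pi\in\mathrm{Temp}_N(t)$ and $v\in\pi^\infty$, the function $\Psi[W_v]$ is smooth and equivariant, depends continuously on $v$, and satisfies (3.6), with $u^\alpha$ the roots of $\pi$. This is clear when there are no inner blocks.

By the induction hypothesis each $\ell_j$ is bounded by a Sobolev norm. So $\ell=\ell_1\otimes\dots\otimes\ell_p$ is continuous on $\eta^\infty$, and Lemma 4 makes (3.5) well defined, smooth and continuous in $v$. The equivariance of $\Lambda(\eta)W$ under $R$, together with that of the $\ell_j$, gives equivariance under $S_{\mathcal P}$.

The map $v\mapsto\Psi[W_v]$ commutes with $G$, and $A_\alpha(u)=T(C_N(u))$. This proves (3.6) for $\alpha$.

Now let $\beta$ lie in the span of $\beta_j$, and fix $g$. The function $x\mapsto\delta_R(x)^{-1/2}\Psi[W_v](xg)$ on $G_{\beta_j}$ equals $\Psi_j[W_{v'}]$. Here $v'$ is obtained by applying the other functionals $\ell_k$ to $(\Lambda(\eta)W_v)(g)$. By induction in stages, (2.2) at $g$ is the corresponding operator on $G_{\beta_j}$, applied to this function and evaluated at $1$. So (3.6) for $\beta$ follows from the induction hypothesis.

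Finally, $\Psi_\lambda$ inherits $K$-invariance and symmetry in $\gamma$ from $W_\gamma$. ∎

For the full lattice $r=2$ at every step, so there are no integrations (3.4). For $N=3$, with $c=c_{\{2\}}$ and $\varepsilon\in\{0,1\}$, the result is
$$\Psi_\lambda(g)=\int_{\mathbb R^\times}W_\gamma\big(\mathrm{diag}(x,1,1)\,wg\big)\,\mathrm{sgn}^\varepsilon(x)\,|x|^{-1/2-ic}\,\frac{dx}{|x|}.$$

## 4. Integration measure

Let $\Sigma$ be the set of all $\lambda$, with $\gamma$ taken up to permutations. Equip it with the product of the measures (3.2) and (3.1):
$$d\mu(\lambda)=\mu(\gamma)\,d\gamma\prod_{\beta\ \mathrm{inner}}d\pi_\beta.$$

**Theorem 2.** *For every non-crossing $\mathcal P$ with $1$ and $N$ in one block, and for all real $c_\beta$, the transform*
$$\widehat f(\lambda)=\int_{S_{\mathcal P}\backslash G}f(g)\,\overline{\Psi_\lambda(g)}\,dg,\qquad f\in\mathcal D^K,\tag{4.1}$$
*extends to a unitary map of $\mathcal H$ onto $L^2(\Sigma,d\mu)$, when $dg$ is suitably normalized. It carries the closure of each coefficient of $A_\beta(u)$ to multiplication by the corresponding coefficient of $\prod_j(u-u_j^\beta)$.*

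Thus the functions $\Psi_\lambda$ are orthogonal and complete with respect to $d\mu$, and each label $\lambda$ occurs once.

**Proof.** Write $dm=\prod d\pi_\beta$. We first prove, by induction on $N$, a statement about the whole of $\Pi$:

$(*)$ *For $f\in\mathcal D$, the formula $\langle\widehat f(\pi,(\pi_\beta)),v\rangle=\int f\,\overline{\Psi[W_v]}$, with $v\in\pi^\infty$, extends to a unitary $G$-map of $\Pi$ onto $\int^\oplus\pi\,d\pi\,dm$.*

Without inner blocks this is (W3). Otherwise, induction in stages gives
$$\Pi=\mathrm{Ind}_R^G\big((\Pi_{\beta_1}\otimes\dots\otimes\Pi_{\beta_p})_\chi\big).$$
Apply $(*)$ to each $\Pi_{\beta_j}$. Induction commutes with direct integrals, so we get a unitary map of $\Pi$ onto $\int^\oplus\mathrm{Ind}_R^G\eta_\chi\,dm$. It sends $f\in\mathcal D$ to the family of functions $F$ given by
$$\langle F(g),v'\rangle=\int_{(S_{\mathcal P}\cap M)\backslash M}\delta_R(x)^{-1/2}f(xg)\,\overline{\ell(\eta(x)v')}\,dx,\qquad v'\in\eta^\infty.\tag{4.2}$$
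Each $F$ is smooth and has compact support modulo $R$.

By Lemmas 3 and 4, $\Lambda(\eta)$ extends from compactly supported functions to a unitary $G$-map of $\mathcal W_t$ onto $\mathrm{Ind}_R^G\eta_\chi$. It depends measurably on $\eta$, since it is composed of fixed Fourier transforms and the map (W1). Put $W=\Lambda(\eta)^{-1}F$ and apply (W3) to $W$. The composite of these three steps is a unitary $G$-map onto $\int^\oplus\pi\,d\pi\,dm$.

We must show that its kernel is the one in $(*)$. Fix the inner labels. The function $W$ is smooth, because $F$ is a smooth vector. So $\zeta_nW$ is smooth and compactly supported. For any $\pi$ and $v\in\pi^\infty$, unitarity gives
$$\langle\widehat{\zeta_nW}(\pi),v\rangle=\langle W,\zeta_nW_v\rangle=\int_{R\backslash G}\big\langle F(g),(\Lambda(\eta)(\zeta_nW_v))(g)\big\rangle\,dg.$$
By (3.8) and Lemma 4, $\Lambda(\eta)(\zeta_nW_v)$ tends to $\Lambda(\eta)W_v$ uniformly on compact sets. Since $F$ has compact support, the right side tends to
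$$\int_{R\backslash G}\big\langle F(g),(\Lambda(\eta)W_v)(g)\big\rangle\,dg=\int_{S_{\mathcal P}\backslash G}f\,\overline{\Psi[W_v]}\,dg.$$
The last equality follows from (4.2), (3.5) and integration in stages.

On the other hand, $\zeta_nW\to W$ in norm. So a subsequence of $\widehat{\zeta_nW}(\pi)$ tends to $\widehat W(\pi)$ for almost every $\pi$. This proves $(*)$.

The first two steps of the construction commute with $G$. They therefore map $\mathcal H=\Pi^K$ unitarily onto $\int^\oplus\mathcal W_t^K\,dm$. We apply (W4) in place of (W3) and repeat the limiting argument with $W_\gamma$ in place of $W_v$. This gives the unitary map (4.1).

The coefficients of $A_\beta(u)$ are symmetric differential operators. By Theorem 1, the transform carries their restrictions to $\mathcal D^K$ into the stated multiplication operators, which are self-adjoint. By Lemma 1, the closures coincide with these operators. ∎

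**Corollary.** *The closures of all the integrals commute strongly. For $N\ge2$ the spectrum of $H$ is absolutely continuous and equals $[t^2/2N,\infty)$. The joint spectrum consists of the following configurations:*

* *the roots of $A_\alpha(u)$ are real and have sum $t$;*
* *for each inner $\beta$, the roots of $A_\beta(u)$ have sum $t_\beta$, and each is real or belongs to a pair $\nu\pm i\kappa/2$ with $\kappa$ a positive integer.*

*At almost every point the multiplicity is $2^q$, where $q$ is the total number of real roots of the inner polynomials.*

**Proof.** The densities (3.1) and (3.2) are positive almost everywhere. If the real roots of $\pi_\beta$ are distinct, then $\pi_\beta$ is determined by its roots and by an arbitrary sign $\varepsilon$ for each real root. Theorem 2 now gives all the assertions. ∎

Complex roots first appear for the full lattice with $N=4$. There $A_{\{2,3\}}(u)=u^2-cu+E$, with $c=c_{\{2,3\}}$. The operator $E$ has continuous spectrum $(-\infty,c^2/4]$, and it has the eigenvalues $(c^2+\kappa^2)/4$ for $\kappa=1,2,\dots$.

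## 5. Properties of the integrals

We show that on a generic orbit the operators (2.2) are the quantum chopping integrals. The blocks are now $\beta(k)=\{k+1,N-k\}$, for $0\le k\le(N-1)/2$. In $S_{\mathcal P}$ all $k$ rows above the span of $\beta(k)$ vanish along it, and there are $k$ free columns to its right. So $e_{\beta(k)}=k$.

Put $(j_1,\dots,j_{N-k})=(N,N-1,\dots,N-k+1,\ k+1,\dots,N-k)$ and
$$D_k(u)=\sum_{\varsigma\in\mathfrak S_{N-k}}\mathrm{sgn}\,\varsigma\prod_{n=1}^{N-k}\big[(u+i\rho_n)\delta_{\varsigma(n),j_n}+ie_{\varsigma(n),j_n}\big],\qquad\rho_n=\frac{N+1}2-n.$$
This is a quantum minor. It is skew-symmetric in its rows and in its columns, and it transforms under $\mathrm{Ad}$ like the ordinary minor [19]. Hence
$$\mathrm{Ad}(g)D_k(u)=\Delta_k(g)D_k(u),\qquad\Delta_k(g)=\prod_{j\le k}\frac{g_{jj}}{g_{N+1-j,N+1-j}},\qquad g\in S.\tag{5.1}$$

Reduce $D_k(u-ik/2)$ to an element of the enveloping algebra of $S$, modulo the left ideal generated by $\mathfrak{so}(N)$. Replace $e_{jj}$ by $e_{jj}+\rho_j$ and apply $\tau$. Call the result $\mathbf D_k(u)$. It is a polynomial in $u$ and the entries of $L$. Its part of highest degree is, up to sign, the determinant of $u-L$ with the last $k$ rows and the first $k$ columns deleted. This is the chopped determinant of [9]. The quantum integrals are the ratios of the coefficients of $\mathbf D_k(u)$ to the leading one, following the recipe of [10].

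**Proposition.** *On $\mathcal D^K$ we have $\mathbf D_k(u)=(-1)^k\Delta_k\,A_{\beta(k)}(u)$, where $\Delta_k$ acts by multiplication.*

**Proof.** For an element $D$ of the enveloping algebra write $(D\cdot f)(g)=T(D)[x\mapsto f(xg)]|_{x=1}$. If $e\in\mathfrak s_{\mathcal P}$ is nilpotent, equivariance gives $(eD)\cdot f=d\chi(e)\,(D\cdot f)$.

The first factor in $D_k(u)$ is $ie_{j,N}$, with $j=\varsigma(1)$. It lies in $i\mathfrak s_{\mathcal P}$ and contributes $-\delta_{j,1}$. After that, the second factor is $ie_{j,N-1}$ with $j\ge2$, and it contributes $-\delta_{j,2}$. After $k$ such steps only the Capelli determinant of $G_{\beta(k)}$ remains. Its shifts are correct, since $\rho_{k+n}=(N-2k+1)/2-n$. Thus
$$D_k(u)\cdot f=(-1)^kC_{N-2k}(u)\cdot f.$$
The factor $|\det x|^{-k/2}$ in (2.2) replaces $u$ by $u-ik/2$. Hence $D_k(u-ik/2)\cdot f=(-1)^kA_{\beta(k)}(u)f$.

By (5.1), $(D_k\cdot f)(g)=\Delta_k(g)^{-1}(T(D_k)f)(g)$ for $g\in S$. For $K$-invariant $f$, the function $T(D_k(u-ik/2))f$ restricted to $S$ corresponds to $\mathbf D_k(u)f$ under the identification $\Pi^K=\mathcal H$. ∎

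So $A_{\beta(k)}(u)$ is $\mathbf D_k(u)$ divided on the left by its leading coefficient. Theorems 1 and 2 therefore diagonalize all the chopping integrals, on every generic orbit.

## 6. Conclusion

On every non-crossing orbit the quantum Toda flow has a transition function, built from the Gauss–Givental function by one $\Lambda$-operator for each block that contains other blocks in its span. The measure is the Sklyanin measure times one Plancherel measure for each inner block. In particular, the full symmetric lattice is unitarily equivalent to the open chain tensored with a multiplicity space. The chopping integrals act on that space and separate its states up to finitely many signs.

The method does not cover all coadjoint orbits. When arcs cross, as for generic pentadiagonal matrices, the subgroup $S_{\mathcal P}$ is no longer a polarization and the definition (2.2) is not available. We make no claim about the joint spectrum in that case.
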